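\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{hyperref}

\makeatletter
\@addtoreset{equation}{section}
\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\KKK}{\mathscr{K}}
\newcommand{\chit}{\chi_{\mathrm{top}}}
\newcommand{\Bim}{\operatorname{Bim}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Imag}{\operatorname{Im}}

\def \ge {\geqslant}
\def \le {\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\title[Bounded finite subgroups via Liouville's theorem]
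{Bounded finite subgroups for compact complex surfaces
via Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Prokhorov and Shramov on boundedness
of finite groups of bimeromorphic selfmaps of compact complex surfaces of
non-negative Kodaira dimension. The main case, that of Kodaira dimension~$1$,
is settled by applying Liouville's theorem twice, with no analysis of singular
fibers and no canonical bundle formula.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A group is said to have \emph{bounded finite subgroups} if the orders of its
finite subgroups admit a common upper bound, and \emph{unbounded finite
subgroups} if they do not. The basic example of a group of the first kind
is~$\GL_n(\QQ)$. Geometry supplies many others, such as the birational
automorphism groups of non-uniruled complex projective varieties of
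irregularity zero (see~\cite[Theorem~1.8(i)]{PS-Bir}). For the group $\Bim(S)$
of bimeromorphic selfmaps of a compact complex surface~$S$, Yu.\,Prokhorov and
C.\,Shramov obtained the following result. Our goal is to prove it in a
simpler way.

\begin{theorem}[{\cite[Theorem~1.1]{PS}}]
\label{theorem:main}
For a compact complex surface $S$ with $\varkappa(S)\ge 0$ the following
assertions hold.
\begin{itemize}
\item[(i)] If $\Bim(S)$ has unbounded finite subgroups, then either
$\varkappa(S)=1$, or $S$ is bimeromorphic to a complex torus, a bielliptic
surface, or a Kodaira surface.

\item[(ii)] If $S$ is bimeromorphic to a complex torus, a bielliptic surface,
or a Kodaira surface, then $\Bim(S)$ has unbounded finite subgroups.

\item[(iii)] Let $\varkappa(S)=1$, and let $\Bim(S)_\phi$ be the group of
selfmaps that send each fiber of the pluricanonical fibration $\phi$ to
itself. Then $\Bim(S)$ has bounded finite subgroups if and only if
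$\Bim(S)_\phi$ does.
\end{itemize}
\end{theorem}

The difficult part is~(iii), where one has to control the action of $\Bim(S)$
on the base of~$\phi$. In~\cite[\S3]{PS} this is done case by case, using
Kodaira's list of singular fibers, the poles of the $j$-invariant of a
Weierstrass model, a base change that removes multiple fibers, Noether's
formula, and the canonical bundle formula. Later K.\,Loginov and C.\,Shramov
proved that the action on the base is finite for all compact complex manifolds
$X$ with $\varkappa(X)=\dim X-1$, see~\cite[Theorem~1.4]{LS}. Their argument
relies on the canonical bundle formula with discriminant and moduli parts, as
does the treatment of K\"ahler surface pairs in~\cite[\S3]{Das}. One can also
deduce~(iii) from a general theorem of Loginov on pluricanonical
representations~\cite[Theorem~1.4]{Loginov}, which is a counterpart of the
finiteness theorem of Nakamura--Ueno and Deligne for Moishezon
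manifolds~\cite[Theorem~14.10]{Ueno}.

We replace all of these tools by a direct proof of the next assertion, in
which $S$ need not be minimal or K\"ahler.

\begin{proposition}\label{proposition:key}
Let $\phi\colon S\to C$ be an elliptic fibration on a compact complex surface,
and let $\Sigma\subset C$ be its set of critical values. Suppose that
\[
2g(C)-2+|\Sigma|\le 0.
\]
Then $h^0(S,\KKK_S^{\otimes m})\le 1$ for all $m\ge 1$.
\end{proposition}

Here is the idea. The inequality allows us to pull the family of smooth fibers
back to~$\CC$. There its period is constant by Liouville's theorem, and a
pluricanonical form on $S$ becomes an entire function. Since the form has
finite volume on~$S$, this function is bounded, so it is constant as well. We
never look at a singular fiber. As an immediate consequence we get

\begin{corollary}[{\cite[Proposition~1.2]{PS}}]
\label{corollary:base}
If $S$ is a minimal compact complex surface with $\varkappa(S)=1$, then
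$\Aut(S)$ acts on the base of the pluricanonical fibration through a finite
group.
\end{corollary}

What we contribute is the proof of Proposition~\ref{proposition:key} rather
than its statement. For projective surfaces over $\PP^1$ the statement is
covered by a theorem of E.\,Viehweg and K.\,Zuo~\cite[Theorem~0.2]{VZ}, and
counting special fibers to bound the action on the base is the strategy
of~\cite{PS} and~\cite{Shramov}. Both ingredients of the proof are classical.
For Liouville's theorem applied to periods see, for
instance,~\cite{Beauville}. For volumes of pluricanonical forms
see~\cite{NS}, \cite{Sakai}, and~\cite[\S14]{Ueno}.

Assertion~(ii) is due to Shramov~\cite[Theorem~1.1(i)]{Shramov} and is quoted
in~\cite{PS}. We prove it here too, with a Chern class argument in place of
the explicit formulas for automorphisms of Kodaira surfaces. As in~\cite{PS},
we take for granted the Enriques--Kodaira classification, in whose terms the
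theorem is stated, and the finiteness of automorphism groups in the case of
general type.

Section~\ref{section:preliminaries} lists the classical results that we need.
Proposition~\ref{proposition:key} and Corollary~\ref{corollary:base} are
proved in Section~\ref{section:elliptic}. Section~\ref{section:zero} deals
with Kodaira dimension~$0$, and Section~\ref{section:proof} completes the
proof of Theorem~\ref{theorem:main}.

\smallskip
Throughout the paper, surfaces are smooth and connected. We write $\KKK_S$ for
the canonical line bundle and $\varkappa(S)$ for the Kodaira dimension. An
\emph{elliptic fibration} is a proper surjective holomorphic map from a
surface to a smooth curve, with connected fibers, whose smooth fibers have
genus~$1$. Note that the image of a multiple fiber is a critical value.

\section{Preliminaries}
\label{section:preliminaries}

In this section we recall some textbook material. Every compact complex
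surface is bimeromorphic to a \emph{minimal} one, that is, to a surface
without $(-1)$-curves (see~\cite[Theorem~III.4.5]{BHPV}).

\begin{theorem}[{see \cite[Chapter~VI]{BHPV} and, for (iii),
\cite[Corollary~14.3]{Ueno}}]
\label{theorem:classification}
Let $S$ be a minimal compact complex surface.
\begin{itemize}
\item[(i)] If $\varkappa(S)=0$, then $S$ is a $K3$ surface, an Enriques
surface, a complex torus, a bielliptic surface, or a Kodaira surface.

\item[(ii)] If $\varkappa(S)=1$, then for large and divisible $m$ the sections
of $\KKK_S^{\otimes m}$ define an elliptic fibration $\phi\colon S\to C$,
called the pluricanonical fibration.

\item[(iii)] If $\varkappa(S)=2$, then $\Aut(S)$ is finite.
\end{itemize}
\end{theorem}

The usual argument for the uniqueness of the minimal model gives the
following.

\begin{lemma}[{cf. \cite[Proposition~III.4.6]{BHPV}}]
\label{lemma:Bim}
A bimeromorphic selfmap $f$ of a minimal compact complex surface $S$ with
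$\varkappa(S)\ge 0$ is an automorphism.
\end{lemma}

\begin{proof}
Take a shortest sequence of blow ups $\sigma\colon Z\to S$ such that
$\rho=f\circ\sigma$ is holomorphic. If the sequence is not empty, then its
last exceptional curve $L$ is not contracted by~$\rho$. We have
$\KKK_Z\cong\rho^*\KKK_S\otimes\OOO_Z(R)$ for an effective $\rho$-exceptional
divisor~$R$, and $\KKK_S$ is nef (see~\cite[\S\,III.2]{BHPV}). This gives the
absurd inequality $-1=\KKK_Z\cdot L\ge\KKK_S\cdot\rho_*L\ge 0$. Thus $f$ is
holomorphic, and for the same reason so is~$f^{-1}$.
\end{proof}

We also need Minkowski's theorem that $\GL_n(\QQ)$ has bounded finite
subgroups (see~\cite[Theorem~1]{Serre}), and the two Lefschetz formulas
(see~\cite{AB}). The latter say that if $\gamma$ is an automorphism of a
compact complex manifold~$X$, and $\det(1-d_P\gamma)\neq 0$ at each fixed
point~$P$, then
\begin{align}
\sum_i(-1)^i\operatorname{tr}\big(\gamma^*\mid H^i(X,\QQ)\big)
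&=\sum_{\gamma(P)=P}1,
\label{eq:top}\\
\sum_i(-1)^i\operatorname{tr}\big(\gamma^*\mid H^i(X,\OOO_X)\big)
&=\sum_{\gamma(P)=P}\frac{1}{\det(1-d_P\gamma)}.
\label{eq:hol}
\end{align}

\section{Elliptic fibrations}
\label{section:elliptic}

This section contains the proofs of Proposition~\ref{proposition:key} and
Corollary~\ref{corollary:base}.

We begin with a family over the complex line. Let $\psi\colon Y\to\CC$ be an
elliptic fibration without critical points, and let $t$ be the coordinate
on~$\CC$. A holomorphic $2$-form $\eta$ on $Y$ can be written locally as
$dt\wedge\alpha$. The restrictions of the forms $\alpha$ to a fiber $Y_t$ glue
to a holomorphic $1$-form on~$Y_t$, which we denote by~$\eta_t$.

\begin{lemma}\label{lemma:area}
There is a nowhere vanishing holomorphic $2$-form $\eta$ on $Y$ such that the
area
\[
A=\frac{i}{2}\int_{Y_t}\eta_t\wedge\bar{\eta}_t>0
\]
does not depend on~$t$.
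\end{lemma}

\begin{proof}
The spaces $H^0(Y_t,\KKK_{Y_t})$ are one-dimensional, so by Grauert's theorem
(see~\cite[\S\,I.8]{BHPV}) they are the fibers of the line bundle
$\psi_*\KKK_Y$. Every holomorphic line bundle on $\CC$ is trivial. Hence there
is a holomorphic $2$-form $\eta$ with $\eta_t\neq 0$ for all~$t$. As the fibers
have genus~$1$, it vanishes nowhere.

Since $\CC$ is simply connected, we can choose a basis $a,b$ of $H_1(Y_t,\ZZ)$
with $a\cdot b=1$ that depends continuously on~$t$. The periods $\int_a\eta_t$
and $\int_b\eta_t$ are holomorphic in $t$ and have no zeros. After dividing
$\eta$ by the first of them, the periods become $1$ and $\tau(t)$, where $\tau$
is an entire function with $\Imag\tau>0$. By Liouville's theorem $\tau$ is
constant, and the area in question equals~$\Imag\tau$.
\end{proof}

A pluricanonical form $\omega$ on a surface, given in local coordinates by
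$h\cdot(dx\wedge dy)^{\otimes m}$, defines a measure
\[
|\omega|^{2/m}=|h|^{2/m}\,d\mu(x)\,d\mu(y),
\]
where $\mu$ is the Lebesgue measure on~$\CC$. By the change of variables
formula it does not depend on the coordinates. Its density is continuous, so
on a compact surface its total mass is finite.

\begin{proof}[Proof of Proposition~\ref{proposition:key}]
By assumption, either $C\cong\PP^1$ and $|\Sigma|\le 2$, or $g(C)=1$ and
$\Sigma=\varnothing$. In the first case we may assume that
$\Sigma\subset\{0,\infty\}$, and we set $p(t)=e^t$. In the second case we let
$p$ be the universal covering of~$C$. Either way we get a holomorphic map
\[
p\colon\CC\to C\setminus\Sigma
\]
that is injective on every disc of some fixed radius $r>0$.

Put $Y=S\times_C\CC$, with projections $\psi\colon Y\to\CC$ and
$q\colon Y\to S$. Then $\psi$ is an elliptic fibration without critical
points, and $q$ is a local biholomorphism. Take $\eta$ and $A$ from
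Lemma~\ref{lemma:area}. For every $\omega\in H^0(S,\KKK_S^{\otimes m})$ one has
\[
q^*\omega=f\cdot\eta^{\otimes m}
\]
with $f$ holomorphic on~$Y$. The fibers of $\psi$ are compact and connected,
so $f$ is an entire function of~$t$.

Let $D\subset\CC$ be the disc of radius $r$ centered at an arbitrary
point~$t_0$. Then
\begin{equation}\label{eq:main}
A\pi r^2\,|f(t_0)|^{2/m}
\le A\int_D|f|^{2/m}\,d\mu
=\int_{\psi^{-1}(D)}|q^*\omega|^{2/m}
\le\int_S|\omega|^{2/m}.
\end{equation}
Indeed, the first inequality holds because $|f|^{2/m}$ is subharmonic, the
equality is Fubini's theorem, and the last inequality holds because $q$ is
injective on~$\psi^{-1}(D)$. The right side of~\eqref{eq:main} is finite and
independent of~$t_0$. Thus $f$ is bounded, and by Liouville's theorem it is
constant. Therefore, the injective linear map $q^*$ takes
$H^0(S,\KKK_S^{\otimes m})$ into the line spanned by~$\eta^{\otimes m}$.
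\end{proof}

\begin{remark}
If $C\cong\PP^1$, then $p$ is injective on the strip $0<\Imag t<2\pi$, whose
area is infinite. Integrating over this strip instead of $D$ shows that the
constant $f$ is zero. So every elliptic fibration over $\PP^1$ on a compact
complex surface with $\varkappa\ge 0$ has at least three critical values,
cf.~\cite[Theorem~0.2]{VZ} and~\cite[Lemma~4.1]{Shramov}.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{corollary:base}]
The group $\Aut(S)$ acts on the spaces of pluricanonical forms, and hence on
the base of $\phi\colon S\to C$. Its image $\Gamma\subset\Aut(C)$ preserves the
finite set $\Sigma$ of critical values of~$\phi$, so a subgroup
$\Gamma_0\subset\Gamma$ of finite index fixes $\Sigma$ pointwise. Since
$\varkappa(S)=1$, Proposition~\ref{proposition:key} gives
$2g(C)-2+|\Sigma|>0$. This means that either $g(C)\ge 2$, or $g(C)=1$ and
$\Gamma_0$ fixes a point, or $g(C)=0$ and $\Gamma_0$ fixes three points. In
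each case $\Gamma_0$ is finite, and hence so is~$\Gamma$.
\end{proof}

\section{Kodaira dimension zero}
\label{section:zero}

In this section we go through the surfaces listed in
Theorem~\ref{theorem:classification}(i). The first lemma is well known; its
proof is the standard count of fixed points of a symplectic automorphism,
cf.~\cite[\S1]{Mukai}.

\begin{lemma}\label{lemma:K3}
The automorphism group of a $K3$ surface or an Enriques surface has bounded
finite subgroups.
\end{lemma}

\begin{proof}
The universal covering of an Enriques surface is a double covering by a $K3$
surface, and a finite group $G$ of automorphisms lifts to a group of
order~$2|G|$. So it is enough to consider a $K3$ surface~$S$. Recall that
$\KKK_S$ is trivial, $H^1(S,\OOO_S)=0$, and $\chit(S)=24$
(see~\cite[Chapter~VIII]{BHPV}). By Minkowski's theorem it suffices to show
that no automorphism $\gamma\neq 1$ of finite order acts trivially
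on~$H^*(S,\QQ)$.

Suppose that $\gamma$ does. A non-zero holomorphic $2$-form $\omega$ has
non-zero cohomology class, because $\int_S\omega\wedge\bar\omega>0$. Thus
$\gamma^*\omega=\omega$, and by Serre duality $\gamma$ acts trivially on
$H^2(S,\OOO_S)$. An automorphism of finite order is linearizable near a fixed
point~$P$. Hence $d_P\gamma$ has eigenvalues $\lambda$ and $\lambda^{-1}$ for
some root of unity $\lambda\neq 1$, and
\[
0<\det(1-d_P\gamma)=|1-\lambda|^2\le 4.
\]
By~\eqref{eq:top} there are $24$ fixed points. Now~\eqref{eq:hol} yields
$2\ge 24/4$, which is false.
\end{proof}

Let us recall the construction of the remaining surfaces
(see~\cite[\S\,V.5]{BHPV}). A bielliptic surface is a quotient
$(E\times E')/G$, where $E$ and $E'$ are elliptic curves, and the finite group
$G$ acts diagonally, its action on $E$ being faithful and by translations. A
primary Kodaira surface is the total space of a holomorphic principal bundle
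$\psi\colon X\to B$ over an elliptic curve~$B$, whose structure group is an
elliptic curve $E=\CC/\Lambda$ and whose Chern class
\[
c\in H^2(B,\Lambda)\cong\Lambda
\]
is not zero. It has $b_1(X)=3$, so it is not projective. A secondary Kodaira
surface is a quotient of a primary one by a finite group acting freely.

The next fact can also be read off from the formulas
of~\cite[Proposition~6.4]{FN}, which is the route taken in~\cite[\S3]{Shramov}.

\begin{lemma}\label{lemma:central}
For a primary Kodaira surface $X$, the subgroup $E\subset\Aut(X)$ is central.
\end{lemma}

\begin{proof}
Let $\gamma\in\Aut(X)$, and let $F$ be a fiber of~$\psi$. If $\gamma(F)$ were
not a fiber, we would have $(F+\gamma(F))^2=2F\cdot\gamma(F)>0$, and $X$ would
be projective by~\cite[Theorem~IV.6.2]{BHPV}. So $\gamma$ induces an
automorphism $\bar\gamma$ of~$B$.

The action of $E$ is generated by a nowhere vanishing vector field $v$ tangent
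to the fibers. Thus $\gamma_*v=\beta v$ for a holomorphic function $\beta$
on~$X$, which has to be constant. In other words, $\beta\Lambda=\Lambda$ and
\[
\gamma(x+e)=\gamma(x)+\beta e,\qquad x\in X,\ e\in E.
\]
This identifies the principal bundle $\bar\gamma^*X$ with the one obtained
from $X$ by applying the automorphism $\beta$ to the structure group.
Comparing their Chern classes, we get $\bar\gamma^*c=\beta c$. But
$\bar\gamma$ preserves the orientation of~$B$, so $\bar\gamma^*c=c$. Since
$c\neq 0$, we have $\beta=1$.
\end{proof}

\begin{corollary}[{cf. \cite[Theorem~1.1(i)]{Shramov}}]
\label{corollary:unbounded}
If $S$ is a complex torus, a bielliptic surface, or a Kodaira surface, then
$\Aut(S)$ contains elements of every finite order.
\end{corollary}

\begin{proof}
In each case $S=X/G$, where $G$ is a finite (possibly trivial) group acting
freely, and $G$ commutes with a complex torus $T\subset\Aut(X)$ of positive
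dimension. Namely, for a torus we take $X=T=S$; for a bielliptic surface we
take $X=E\times E'$ and $T=E$; and for a Kodaira surface we take the
corresponding primary surface $X$ and $T=E$, using Lemma~\ref{lemma:central}.
The action of $T$ descends to $S$ with kernel $T\cap G$. Hence $\Aut(S)$
contains $T/(T\cap G)$, which is again a complex torus of positive dimension.
\end{proof}

\section{Proof of the theorem}
\label{section:proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Passing to a bimeromorphic surface does not change $\varkappa(S)$, the
group~$\Bim(S)$, or its subgroup $\Bim(S)_\phi$. So we take $S$ to be minimal,
and then Lemma~\ref{lemma:Bim} identifies $\Bim(S)$ with~$\Aut(S)$.

By Theorem~\ref{theorem:classification}, a surface that is not mentioned
in~(i) is a $K3$ surface, an Enriques surface, or a surface with finite
automorphism group. Thus (i) follows from Lemma~\ref{lemma:K3}.
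Assertion~(ii) is given by Corollary~\ref{corollary:unbounded}.

Finally, let $\varkappa(S)=1$. By Corollary~\ref{corollary:base} the subgroup
$\Bim(S)_\phi$ has finite index $N$ in $\Bim(S)$. Hence every finite subgroup
$G\subset\Bim(S)$ satisfies
\[
|G|\le N\cdot|G\cap\Bim(S)_\phi|.
\]
This proves one implication in~(iii), and the other one is obvious.
\end{proof}

\end{document}
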